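\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newcommand{\vol}{{\rm vol}}
\newcommand{\hvol}{{\widehat{\rm vol}}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\lct}{{\rm lct}}
\newcommand{\mult}{{\rm mult}}
\newcommand{\wt}{{\rm wt}}
\newcommand{\Val}{{\rm Val}}
\newcommand{\Fut}{{\rm Fut}}
\newcommand{\gr}{{\rm gr}}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\dv}{{\rm div}}
\newcommand{\bin}{{\bf in}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
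\newcommand{\cZ}{\mathcal{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Stability of Valuations: Sums and Monomial Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li and Xu proved that a quasi-monomial minimizer of the normalized volume of a klt singularity, when its associated graded ring is finitely generated, degenerates the singularity to a K-semistable log Fano cone and is the only quasi-monomial minimizer up to rescaling. We give a short proof that uses neither the minimal model program nor multiplier ideals. It rests on one consequence of the Koll\'ar--Shokurov connectedness theorem: for two valuations $v$ and $w$ there is a valuation $u\ge v+w$ with log discrepancy $A(u)\le A(v)+A(w)$.
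\end{abstract}

\tableofcontents

\section{Introduction}

The ground field is $\bC$. The normalized volume is a function on the valuations centered at a klt singularity $x\in(X,D)$, introduced in \cite{Li18}. Its minimizer exists \cite{Blu18}, is quasi-monomial \cite{Xu20}, is unique up to rescaling \cite{XZ21}, and has a finitely generated associated graded ring \cite{XZ25}; see \cite{Qi26} for a recent survey. The main theorem of Li and Xu in \cite{LX18} describes the degeneration that the minimizer induces. The purpose of this paper is to prove that theorem by elementary means.

\subsection{The strategy of the proof}

To exploit the minimality of a valuation $v$, one wants to move $v$ towards another valuation $w$. The function $v+\epsilon w$ is usually not a valuation, and earlier proofs replace it by birational models or by filtrations. We stay inside the space of valuations and proceed in two steps.

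\medskip

In the first step, we show that $v+w$ is dominated by a valuation of log discrepancy at most $A(v)+A(w)$. A dimension count then shows that a valuation dominating the average of two distinct, equally normalized minimizers would have smaller volume. This gives uniqueness.

\medskip

In the second step, we choose a basis of $\gr_vR$ consisting of monomials in the initial forms of finitely many functions $f_i$. Counting these monomials bounds the volume of any valuation $u\ge v$ by an explicit rational function $V$ of the numbers $u(f_i)$. By the first step, the gradient of $V$ gives coefficients $c_i$ for which $(X,D+\sum c_i\,\dv(f_i))$ is lc and has $v$ as an lc place. One choice of basis then shows that the degeneration is klt. A basis adapted to a test configuration shows that its Futaki invariant is nonnegative.

\subsection{Statements on minimizers}

The terms below are recalled in Section \ref{s-pre}.

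\begin{thm}[{\cite[Theorem 1.1]{LX18}}]\label{t-main}
Let $x\in(X=\Spec(R),D)$ be a klt singularity. Suppose that $v\in\Val_{X,x}$ is a quasi-monomial minimizer of $\hvol$ and that $\gr_vR$ is finitely generated. Put $X_0=\Spec(\gr_vR)$, and let $D_0$ be the degeneration of $D$. Then
\begin{enumerate}
\item $X_0$ is normal and $(X_0,D_0)$ is klt;
\item the log Fano cone $(X_0,D_0,\xi_v)$ is K-semistable;
\item every minimizer of $\hvol$ in $\Val_{X,x}$ is a rescaling of $v$.
\end{enumerate}
\end{thm}

In \cite{LX18}, part 3 is stated for quasi-monomial minimizers. As in \cite{XZ21,BLQ24}, our proof of it needs neither quasi-monomiality nor finite generation. All three parts are deduced from the following statement.

\begin{thm}\label{t-sum}
Let $v\in\Val_{X,x}$ and $w\in\Val_X$ have finite log discrepancy. Then there exists $u\in\Val_{X,x}$ such that
$$A(u)\le A(v)+A(w)\qquad\mbox{and}\qquad u(f)\ge v(f)+w(f)\ \mbox{ for all } f\in R.$$
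\end{thm}

\subsection{Relation to earlier work}

In \cite{LX18}, parts 1 and 2 rely on the minimal model program, the ACC for log canonical thresholds and a reduction to Koll\'ar components. Part 3 uses in addition the structure theory of $T$-varieties and Newton--Okounkov bodies. Part 1 is obtained again in \cite{XZ25}, together with the much deeper finite generation, through the minimal model program.

The most direct previous proof of part 3 that we know is due to Blum, Liu and Qi \cite{BLQ24}. It combines Liu's formula for the local volume \cite{Liu18}, an inequality of Xu and Zhuang derived from the summation formula for multiplier ideals \cite[Theorem 3.11]{XZ21}, a limit measure on $\bR^2$ attached to two filtrations, and a Rees theorem for saturated filtrations.

Our proof of Theorem \ref{t-main} invokes none of these results. Besides log resolutions and the basic properties of $A$ and $\vol$, its only geometric inputs are connectedness and adjunction as in \cite[Chapter 5]{KM98}.

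Several of the ideas have earlier sources. Theorem \ref{t-sum} is a valuative form of \cite[Theorem 3.11]{XZ21}. Deducing uniqueness from convexity by means of a basis adapted to two filtrations comes from \cite{AZ22,XZ21,BLQ24}. Proposition \ref{p-lc} is a finite, exact version of the bound on basis type divisors in \cite{XZ21}, whose derivative argument goes back to \cite{Li17}. What we contribute is the direct proof of Theorem \ref{t-sum}, the count in Proposition \ref{p-convex}, which needs no separate study of the equality case, and the use of one explicit divisor to prove both parts 1 and 2.

\subsection{Outline of the paper}

Section \ref{s-pre} contains the definitions and the results that we quote. Section \ref{s-unique} proves Theorem \ref{t-sum} and uniqueness. Section \ref{s-deg} treats the degeneration and finishes the proof of Theorem \ref{t-main}. Appendix \ref{s-converse}, which is not used elsewhere, derives the converse statement \cite[Theorem 1.3]{LX18}.

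\section{Preliminary results}\label{s-pre}

{\bf Notation and Conventions}: Our terminology for pairs is that of \cite{KM98}. We fix the local ring $(R,\fm)$ of a closed point $x$ on a normal variety of dimension $n$, and an effective $\bQ$-divisor $D$ on $X=\Spec(R)$ such that $(X,D)$ is klt. We write $\Val_X$ for the real valuations of ${\rm Frac}(R)$ that are nonnegative on $R$, with the topology of pointwise convergence, and $\Val_{X,x}$ for those that are positive on $\fm$. Inequalities between valuations are meant pointwise on $R$.

\subsection{Normalized volumes}

Let $A=A_{(X,D)}\colon\Val_X\to[0,+\infty]$ be the log discrepancy \cite{JM12,BdFFU15}. It is homogeneous and lower semicontinuous. For nonzero $f_i\in R$ and real $c_i\ge0$, the pair $(X,D+\sum c_i\,\dv(f_i))$ is lc if and only if
\begin{equation}\label{e-lc}
A(w)\ge\sum_i c_i\,w(f_i)
\end{equation}
for all divisorial $w\in\Val_X$, and in that case \eqref{e-lc} holds for all $w\in\Val_X$.

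For $v\in\Val_{X,x}$ put $\fa_\lambda(v)=\{f\in R\mid v(f)\ge\lambda\}$ and $\ell_v(\lambda)=\dim_\bC R/\fa_\lambda(v)$. The volume of $v$ is
$$\vol(v)=\lim_{\lambda\to\infty}n!\,\ell_v(\lambda)/\lambda^n,$$
where the limit exists by \cite{LM09,Cut13}. The normalized volume is $\hvol(v)=A(v)^n\vol(v)$ if $A(v)<+\infty$, and $+\infty$ otherwise. When $A(v)<+\infty$, Izumi's inequality \cite[Theorem 3.1]{Li18} gives a constant $C$ with
\begin{equation}\label{e-izumi}
\fa_{Ck}(v)\subset\fm^k\quad\mbox{for all }k\in\bN.
\end{equation}
In particular $\vol(v)>0$.

\subsection{Connectedness and adjunction}

\begin{thm}[{\cite[Theorem 5.48]{KM98}}]\label{t-conn}
Let $\pi\colon Y\to X$ be a resolution and $\Theta$ an snc $\bQ$-divisor on $Y$, such that $\pi_*\Theta\ge0$ and $-(K_Y+\Theta)$ is $\pi$-nef. Then the union of the components of $\Theta$ with coefficient at least $1$ is connected or empty.
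\end{thm}

The usual statement is connectedness near each fiber. This form follows because $X$ is local, so that every component meets $\pi^{-1}(x)$.

\begin{thm}[{\cite[Propositions 5.46 and 5.51]{KM98}}]\label{t-adj}
Let $(W,H+\Delta)$ be a pair, where $\Delta\ge0$ and $H$ is a prime Cartier divisor that is not a component of $\Delta$. If the pair is plt, then $H$ is normal and $(H,\Delta|_H)$ is klt. If the pair is lc and $H$ is normal, then $(H,\Delta|_H)$ is lc.
\end{thm}

The last assertion is a computation on a log resolution and holds equally for real coefficients.

\subsection{Quasi-monomial valuations and their graded rings}\label{ss-qm}

Let $v\in\Val_{X,x}$ be quasi-monomial. This means the following (see \cite[Section 3]{JM12}). There are a log resolution $Y$ of $(X,D)$, and components $E_j=\{z_j=0\}$, $1\le j\le r$, of an snc divisor containing the exceptional locus and the transform of $D$. At a generic point $y$ of $\bigcap E_j$ we identify $\widehat{\cO}_{Y,y}$ with $\kappa[[z_1,\dots,z_r]]$ as a $\bC$-algebra. For $\xi\in\bR^r_{>0}$ and $f=\sum f_\gamma z^\gamma$, set
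$$v_\xi(f)=\min\{\langle\xi,\gamma\rangle\mid f_\gamma\ne0\}.$$
Then $v=v_\alpha$ for a vector $\alpha$ with $\bQ$-linearly independent entries. All the $v_\xi$ lie in $\Val_{X,x}$, and $A(v_\xi)=\sum\xi_jA(E_j)$ is linear in $\xi$.

Let $\bin_\xi(f)\in\kappa[z]$ be the sum of the terms of $f$ of least weight. For an ideal $I\subset R$, let $\bin_\xi(I)$ be the $\bC$-span of the $\bin_\xi(f)$ with $f\in I$. Thus $\gr_{v_\xi}R=\bin_\xi(R)$. We write
$$\bar f=\bin_\alpha(f),\qquad S=\gr_vR,\qquad X_0=\Spec(S).$$
Each $\bar f$ is a single term, so the domain $S$ is $\bZ^r$-graded, with $S_0=\bC$. Hence $T=(\bC^*)^r$ acts on $X_0$, and we put $\xi_v=\alpha$. The divisor $D_0$ is obtained by replacing each component of $D$, with ideal $\fp$, by the codimension one part of the cycle defined by $\bin_\alpha(\fp)$.

The next lemma is a version of \cite[Lemma 2.10]{LX18}, which we prove directly.

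\begin{lem}\label{l-perturb}
Assume that $S$ is finitely generated. Fix finitely many nonzero $f_i\in\fm$ and finitely many ideals $I\subset R$. Then there is an open cone $U\subset\bR^r_{>0}$ containing $\alpha$ such that $\bin_\xi(f_i)=\bar f_i$ and $\bin_\xi(I)=\bin_\alpha(I)$ for all $\xi\in U$.
\end{lem}

\begin{proof}
Enlarge the list so that the $\bar f_i$ generate $S$ and, for each proper ideal $I$ in our collection, the $\bar f_i$ with $f_i\in I$ generate $\bin_\alpha(I)$. A power series has finitely many exponents that are minimal for the componentwise order. Hence the conditions $\bin_\xi(f_i)=\bar f_i$ hold on an open cone $U\ni\alpha$.

Let $\xi\in U$. Choose monomials $h_j\in I$ in the $f_i$ such that the $\bar h_j=\bin_\xi(h_j)$ form a basis of $\bin_\alpha(I)$. Given $0\ne h\in I$, subtracting initial terms repeatedly writes $h$ as a finite $\bC$-linear combination of the $h_j$ plus a remainder $h'$ with $v(h')$ arbitrarily large. Since $v_\xi\ge\min_j(\xi_j/\alpha_j)\cdot v$, we can arrange that $v_\xi(h')>v_\xi(h)$. The forms $\bin_\xi(h_j)$ are linearly independent and cannot cancel, so $\bin_\xi(h)$ lies in their span.
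\end{proof}

Whenever we use this lemma, the ideals include $R$ and the ideals of the components of $D$, and the $\bar f_i$ generate $S$. In particular $\gr_{v_\xi}R=S$ for $\xi\in U$.

\subsection{K-semistability of log Fano cones}

We recall the definitions used in \cite{LX18}, which follow \cite{CS18}. A {\it log Fano cone} $(Z,\Delta,\xi)$ is an affine klt pair with an action of a torus $T$, such that $\cO(Z)^T=\bC$, together with a real coweight $\xi$ that is positive on all nonzero weights of $\cO(Z)$. The valuation $\wt_\xi$ sends a function to the least $\xi$-weight of its homogeneous components. If $\omega$ is a homogeneous pluricanonical form generating $m(K_Z+\Delta)$, then
\begin{equation}\label{e-weight}
A_{(Z,\Delta)}(\wt_\xi)=\tfrac1m\cdot(\xi\mbox{-weight of }\omega).
\end{equation}
Indeed, we may assume that $T$ acts effectively, so that $Z$ is equivariantly birational to a product $Z'\times T$. There $\omega$ is a character times a form on $Z'$ times the $m$-th power of the invariant volume form of $T$. The valuation $\wt_\xi$ is toric on the second factor, and the invariant form has log discrepancy zero along toric valuations.

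A {\it special test configuration} of $(Z,\Delta,\xi)$ is a flat, affine, $T\times\bC^*$-equivariant family $\cZ\to\bA^1$ of finite type, equal to $Z\times\bC^*$ over $\bC^*$, whose central fiber $(Z_0,\Delta_0,\xi)$ is a log Fano cone. Here $\Delta_0$ is the restriction of the closure of $\Delta\times\bC^*$. Thus $\cO(\cZ)\subset\cO(Z)[t,t^{-1}]$, and the generator $\eta$ of the $\bC^*$-action has weight $1$ on $t$ and weight $0$ on $\cO(Z)$.

\begin{defn}
The log Fano cone $(Z,\Delta,\xi)$ is K-semistable if every special test configuration satisfies
$$\Fut(\cZ):=\left.\frac{d}{d\epsilon}\right|_{\epsilon=0}\hvol_{(Z_0,\Delta_0)}(\wt_{\xi-\epsilon\eta})\ge0.$$
\end{defn}

\section{Convexity and uniqueness}\label{s-unique}

\subsection{Sums of valuations}

The following lemma is a special case of the summation formula for multiplier ideals \cite{Mus02,Tak06}. We prove it by connectedness alone, in the spirit of \cite[Section 3]{dFEM10}.

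\begin{lem}\label{l-split}
Let $(X,\Delta)$ be a klt pair with $\Delta$ an effective $\bQ$-divisor, let $g_1,\dots,g_N\in R$ be nonzero, and let $\tau\in\bQ_{\ge0}$. If $(X,\Delta+\tau\cdot(g_1,\dots,g_N))$ is klt, then $(X,\Delta+\sum\tau_i\,\dv(g_i))$ is klt for some $\tau_i\in\bQ_{\ge0}$ with $\sum\tau_i=\tau$.
\end{lem}

\begin{proof}
We may assume $N\ge2$. Put $\fa=(g_1)$ and $\fb=(g_2,\dots,g_N)$. By induction on $N$, it suffices to find a rational $s\in[0,\tau]$ such that $(X,\Delta+s\cdot\fa+(\tau-s)\cdot\fb)$ is klt.

Take a common log resolution $\pi\colon Y\to X$ of $\Delta$, $\fa$, $\fb$ and $\fa+\fb$. The three ideals pull back to $\cO_Y(-C-P)$, $\cO_Y(-C-Q)$ and $\cO_Y(-C)$, where $P$ and $Q$ are effective with {\it disjoint} supports. Write $K_Y+\Delta_Y=\pi^*(K_X+\Delta)$ and
$$\Theta_s=\Delta_Y+\tau C+sP+(\tau-s)Q.$$
Then $\pi_*\Theta_s\ge0$ and $-(K_Y+\Theta_s)$ is $\pi$-nef. We need an $s$ for which all coefficients of $\Theta_s$ are less than $1$.

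By hypothesis all coefficients of $\Delta_Y+\tau C$ are less than $1$, so only components of $P$ or $Q$ can reach $1$ in $\Theta_s$. The set of $s\in[0,\tau]$ for which a component of $P$ does so is either empty or an interval $[p,\tau]$ with $p>0$ rational. The corresponding set for $Q$ is either empty or an interval $[0,q]$ with $q<\tau$. If one of the two sets is empty, take $s=\tau$ or $s=0$ respectively. Otherwise Theorem \ref{t-conn}, applied to $\Theta_p$, gives $q<p$, and any rational $s\in(q,p)$ works.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-sum}]
For $0\ne f\in\fm$ and rational numbers $b,c$ with $0<b\le v(f)+w(f)$ and $c>A(v)+A(w)$, consider
$$K(f,b,c)=\{u\in\Val_X\mid A(u)\le c,\ u(f)\ge b\}.$$
Any point common to all these sets proves the theorem. Each set is compact, as in \cite{JM12}: by \eqref{e-lc} its elements satisfy $0\le u(h)\le c/\lct(X,D;h)$ for every nonzero $h\in\fm$, the valuation axioms are closed conditions, and $A$ is lower semicontinuous. It therefore suffices to show that finitely many sets $K(f_i,b_i,c)$, with the same $c$, have a common point.

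Choose a positive integer $k$ such that all $k/b_i$ are integers. Put $g_i=f_i^{k/b_i}$ and $\tau=c/k$. For any $\tau_i\ge0$ with sum $\tau$,
$$\sum_i\tau_i\,v(g_i)+\sum_i\tau_i\,w(g_i)\ge k\tau>A(v)+A(w),$$
so $(X,D+\sum\tau_i\,\dv(g_i))$ is not lc by \eqref{e-lc}. By Lemma \ref{l-split}, $(X,D+\tau\cdot(g_1,\dots,g_N))$ is not klt. Thus some divisor $E$ over $X$ has $0<A(E)\le\tau\,\ord_E(g_i)$ for all $i$. The valuation $u=\frac{c}{A(E)}\ord_E$ satisfies $A(u)=c$ and $u(f_i)\ge b_i$.
\end{proof}

\subsection{Strict convexity of the volume}

Multiplication by powers of an element on which two valuations differ was used in \cite[Proposition 2.7]{LX20} to prove strict monotonicity of the volume. Here it gives strict convexity with an explicit gap.

\begin{prop}\label{p-convex}
Let $u,v,w\in\Val_{X,x}$ satisfy $u\ge\frac12(v+w)$. If $0\ne g\in\fm$ and $v(g)<w(g)$, then
$$\vol(v)+\vol(w)-2\,\vol(u)\ \ge\ \left(\frac{w(g)-v(g)}{w(g)+v(g)}\right)^{n+1}\vol(v).$$
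\end{prop}

\begin{proof}
Write $v(g)=\lambda-\mu$ and $w(g)=\lambda+\mu$, so that $0<\mu<\lambda$. Put $L_v(\lambda)=\int_0^\lambda\ell_v(s)\,ds$. We will show that
\begin{equation}\label{e-count}
L_v(\lambda)+L_w(\lambda)-2L_u(\lambda)\ge L_v(\mu).
\end{equation}
Since $L_v(\lambda)/\lambda^{n+1}\to\vol(v)/(n+1)!$ as $\lambda\to\infty$, the proposition follows by applying \eqref{e-count} to $g^k$ and letting $k\to\infty$.

Let $I=\fa_{2\lambda}(v)\cap\fa_{2\lambda}(w)\subset\fa_{2\lambda}(u)$. Any two flags in a finite-dimensional vector space admit a common adapted basis. So we can choose $h_i\in R$ giving a basis of $R/I$, such that each of $\fa_s(v)/I$ and $\fa_s(w)/I$, for $s\le2\lambda$, is spanned by part of this basis. For $s\le2\lambda$ we then have
$$\ell_v(s)=\#\{i\mid v(h_i)<s\},\quad\ell_w(s)=\#\{i\mid w(h_i)<s\},\quad\ell_u(s)\le\#\{i\mid u(h_i)<s\}.$$
Put $p_i=\lambda-v(h_i)$, $q_i=\lambda-w(h_i)$ and $p^+=\max(p,0)$. Let $J=\{i\mid q_i\le-\mu\}$. Integrating over $s\in[0,\lambda]$ gives
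$$L_v(\lambda)+L_w(\lambda)-2L_u(\lambda)\ge\sum_i\big(p_i^++q_i^+-(p_i+q_i)^+\big)\ge\sum_{i\in J}\min(p_i^+,\mu).$$
For the second inequality, note that every summand is nonnegative, and that for $i\in J$ it is at least $p_i^+-(p_i-\mu)^+$.

The $h_i$ with $i\in J$ span $\fa_{\lambda+\mu}(w)/I$, and $\fa_{\lambda+\mu}(w)$ contains $gR$. For $0\le s\le\mu$, the image of $gR$ in $R/\fa_{\lambda-s}(v)$ is isomorphic to $R/\fa_{\mu-s}(v)$. Hence at least $\ell_v(\mu-s)$ indices $i\in J$ have $p_i>s$. Integrating over $s\in[0,\mu]$ gives $\sum_{i\in J}\min(p_i^+,\mu)\ge L_v(\mu)$.
\end{proof}

\begin{cor}\label{c-unique}
Any two minimizers of $\hvol$ in $\Val_{X,x}$ are proportional.
\end{cor}

\begin{proof}
Let $v$ and $w$ be minimizers, scaled so that $A(v)=A(w)=1$. Theorem \ref{t-sum} gives $u\ge\frac12(v+w)$ with $A(u)\le1$. Then
$$\vol(u)\ge\hvol(u)\ge\vol(v)=\vol(w)>0.$$
By Proposition \ref{p-convex}, no $g$ has $v(g)<w(g)$. By symmetry, $v=w$.
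\end{proof}

\section{Complements and degenerations}\label{s-deg}

In this section $v=v_\alpha\in\Val_{X,x}$ is quasi-monomial and $S=\gr_vR$ is finitely generated. We say explicitly when $v$ is assumed to be a minimizer.

\subsection{The complement attached to a monomial basis}

\begin{defn}
A {\bf monomial basis} $(f,B)$ consists of nonzero $f_1,\dots,f_N\in\fm$ and the set $B\subset\bN^N$ of exponents lying outside some monomial ideal, such that the monomials $\bar f^\beta$ with $\beta\in B$ form a $\bC$-basis of $S$.
\end{defn}

Any finite set of generators of a $\bC$-algebra admits such a set $B$, namely the exponents outside an initial ideal of the ideal of relations \cite[Theorem 15.3]{Eis95}.

The set $B$ is a finite disjoint union of pieces $\beta_j+\bN^{\sigma_j}$ with $\sigma_j\subset\{1,\dots,N\}$. To see this, take $k$ larger than all exponents in a finite set of generators of the monomial ideal, and split each factor $\bN$ into $\{0\},\dots,\{k-1\}$ and $k+\bN$.

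Put $a=(v(f_1),\dots,v(f_N))$. The $f^\beta$ with $\beta\in B$ and $\langle a,\beta\rangle<\lambda$ form a basis of $R/\fa_\lambda(v)$. As $0<\vol(v)<+\infty$, it follows that $\max_j|\sigma_j|=n$. Counting lattice points in each piece gives, for $b\in\bR^N_{>0}$,
\begin{equation}\label{e-V}
V(b):=\lim_{\lambda\to\infty}\frac{n!}{\lambda^n}\,\#\{\beta\in B\mid\langle b,\beta\rangle<\lambda\}=\sum_{j:\,|\sigma_j|=n}\ \prod_{i\in\sigma_j}\frac1{b_i}.
\end{equation}
In particular $V(a)=\vol(v)$. We define the {\it coefficients} of the monomial basis by
$$c_i=-\frac{A(v)}{n}\cdot\frac{\partial\log V}{\partial b_i}(a)\ \ge0.$$
Euler's identity gives $\sum c_ia_i=A(v)$. For all $e\in\bR$ and $b\in\bR^N$ we have
\begin{equation}\label{e-derivative}
\left.\frac{d}{d\epsilon}\right|_{\epsilon=0}(A(v)+\epsilon e)^n\,V(a+\epsilon b)=nA(v)^{n-1}\vol(v)\Big(e-\sum_ic_ib_i\Big).
\end{equation}

\begin{prop}\label{p-lc}
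Let $v$ be a minimizer and $(f,B)$ a monomial basis. Then the pair $(X,D+\sum c_i\,\dv(f_i))$ is lc. Moreover, for $\xi$ in the cone $U$ of Lemma \ref{l-perturb},
\begin{equation}\label{e-place}
A(v_\xi)=\sum_ic_i\,v_\xi(f_i).
\end{equation}
\end{prop}

\begin{proof}
Let $w\in\Val_X$ be divisorial and put $b_i=w(f_i)$. For $\epsilon>0$, Theorem \ref{t-sum} gives $u\ge v+\epsilon w$ with $A(u)\le A(v)+\epsilon A(w)$. Since $u\ge v$, the $f^\beta$ with $\beta\in B$ span $R/\fa_\lambda(u)$. Those with $\langle a+\epsilon b,\beta\rangle\ge\lambda$ vanish in this quotient. Thus $\vol(u)\le V(a+\epsilon b)$, and
$$A(v)^nV(a)=\hvol(v)\le\hvol(u)\le(A(v)+\epsilon A(w))^n\,V(a+\epsilon b).$$
By \eqref{e-derivative}, $A(w)\ge\sum c_i\,w(f_i)$. So the pair is lc.

The function $\xi\mapsto A(v_\xi)-\sum c_i\,v_\xi(f_i)$ is linear and nonnegative on the open set $U$, and it vanishes at $\alpha\in U$. Hence it is zero.
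\end{proof}

\subsection{The degeneration is klt}

We begin with a standard computation (cf.\ \cite[Section 4]{BHJ17}), which will be applied to both $X$ and $X_0$. Let $(W,\Delta)$ be an affine klt pair such that $m(K_W+\Delta)$ is generated by a pluricanonical form $\omega$. By a {\it degeneration} of $W$ we mean an integral affine scheme $\cW$, essentially of finite type over $\bC[t]$, with $\cO(\cW)[t^{-1}]=\cO(W)[t,t^{-1}]$ and with integral central fiber $W_0$. It is normal, since $\cO(\cW)$ is the intersection of $\cO(W)[t,t^{-1}]$ with the discrete valuation ring $\cO(\cW)_{(t)}$.

Let $\Delta_\cW$ be the closure of $\Delta\times\bC^*$. The form $\omega\wedge(dt/t)^m$ generates $m(K_\cW+\Delta_\cW+W_0)$ away from the prime divisor $W_0=\dv(t)$. So there is a unique $e=e(\cW)\in\frac1m\bZ$ such that
\begin{equation}\label{e-form}
t^{-me}\,\omega\wedge(dt/t)^m\quad\mbox{generates}\quad m(K_\cW+\Delta_\cW+W_0).
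\end{equation}
In particular this divisor is Cartier. If $W_0$ is normal, then $\cW$ is regular at the codimension one points of $W_0$, and the residue of \eqref{e-form} generates $m(K_{W_0}+\Delta_\cW|_{W_0})$.

\begin{lem}\label{l-crepant}
Assume that $\cO(W)\subset\cO(\cW)$.
\begin{enumerate}
\item The number $e$ is the log discrepancy of $W_0$ with respect to $(W\times\bA^1,\Delta\times\bA^1+W\times\{0\})$.
\item Suppose that $(W,\Delta+\sum c_i\,\dv(h_i))$ is lc, where $0\ne h_i\in\cO(W)$ and $c_i\ge0$. Put $b_i=\ord_{W_0}(h_i)$. Then $e\ge\sum c_ib_i$. If equality holds, then $(\cW,\Delta_\cW+W_0+\sum c_i\,\dv(t^{-b_i}h_i))$ is lc.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{e-form}, the crepant pull back of the pair in part 1 under $\cW\to W\times\bA^1$ has boundary $\Delta_\cW+(1-e)W_0$. This proves part 1. In part 2, the same pair stays lc after adding $\sum c_i\,\dv(h_i)\times\bA^1$, as one sees on the product of a log resolution with $\bA^1$. Its crepant pull back is then lc and has boundary
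$$\Delta_\cW+\sum_ic_i\,\dv(t^{-b_i}h_i)+\Big(1-e+\sum_ic_ib_i\Big)W_0.$$
Both assertions follow.
\end{proof}

Since $X$ is local, some multiple $m(K_X+D)$ has a generator $\omega$, which we fix.

\begin{lem}\label{l-rees}
Let $U$ be as in Lemma \ref{l-perturb}, let $\xi\in U\cap\bZ^r$, and put
$$\cR=\bigoplus_{k\in\bZ}\fa_k(v_\xi)\,t^{-k},\qquad\cX=\Spec(\cR).$$
Let $\cD\subset\cX$ be the closure of $D\times\bC^*$.
\begin{enumerate}
\item $\cX$ is a degeneration of $X$ with central fiber $X_0$. We have $\ord_{X_0}|_R=v_\xi$ and $e(\cX)=A(v_\xi)$.
\item If $X_0$ is normal, then $\cD|_{X_0}=D_0$, and $m(K_{X_0}+D_0)$ has a $T$-homogeneous generator $\omega_0$ whose $\zeta$-weight is $mA(v_\zeta)$ for every $\zeta\in\bR^r_{>0}$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\cR/t\cR=\gr_{v_\xi}R=S$, and this ring is generated by the $\bin_\xi(f_i)$. Hence the monomials in the $f_i$ of value at least $k$ generate $\fa_k(v_\xi)$ modulo $\fa_l(v_\xi)$ for every $l\ge k$. By \eqref{e-izumi} and Krull's intersection theorem, they generate $\fa_k(v_\xi)$. So $\cR$ is generated over $R[t]$ by the elements $t^{-v_\xi(f_i)}f_i$, and $\cX$ is a degeneration. The valuation
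$$\ord_{X_0}\Big(\sum_kh_kt^k\Big)=\min_k\,(v_\xi(h_k)+k)$$
is monomial on $Y\times\bA^1$ with weights $(\xi,1)$. Lemma \ref{l-crepant}.1 therefore gives $e(\cX)=A(v_\xi)$.

Now let $X_0$ be normal. If $\fp$ is the ideal of a component of $D$, the corresponding component of $\cD$ has ideal $\bigoplus_k(\fp\cap\fa_k(v_\xi))t^{-k}$. Its image in $S$ is $\bin_\xi(\fp)=\bin_\alpha(\fp)$. Thus $\cD|_{X_0}=D_0$.

The residue $\omega_0$ of \eqref{e-form} generates $m(K_{X_0}+D_0)$. The units of $S$ are constant, so $\omega_0$ is $T$-homogeneous and, up to a scalar, independent of $\xi$. The action of $\xi$ on $S$ is induced by the action on $\cR$ that fixes $R$ and gives $t$ weight $-1$. So $\omega_0$ has $\xi$-weight $m\,e(\cX)=mA(v_\xi)$. This holds for every $\xi\in U\cap\bZ^r$, and the general case follows by linearity.
\end{proof}

\begin{thm}\label{t-klt}
If $v$ is a minimizer, then $X_0$ is normal and $(X_0,D_0)$ is klt. Moreover, $(X_0,D_0+\sum c_i\,\dv(\bar f_i))$ is lc for every monomial basis $(f,B)$.
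\end{thm}

\begin{proof}
Given a monomial basis, choose $U$, $\xi$ and $\cX$ as in Lemma \ref{l-rees}. The function $F_i=t^{-v_\xi(f_i)}f_i$ restricts to $\bar f_i$ on $X_0$. By Proposition \ref{p-lc} and Lemma \ref{l-crepant}.2,
\begin{equation}\label{e-family}
\Big(\cX,\ \cD+X_0+\sum_ic_i\,\dv(F_i)\Big)\quad\mbox{is lc.}
\end{equation}

We first apply this to a particular basis. The singular locus of $X_0$ is a proper $T$-invariant closed subset, so some nonzero homogeneous element of $S$ vanishes on it. Multiply a lift of that element by a nonzero element of $\fm$ vanishing on ${\rm Supp}(D)$, and call the product $f_1$. Then $f_1$ vanishes on ${\rm Supp}(D)$, and $\bar f_1$ vanishes on the singular locus of $X_0$.

Choose $f_2,\dots,f_N$ so that the $\bar f_i$ generate $S$. Choose $B'\subset\bN^{N-1}$, the exponents outside a monomial ideal, giving a basis of $S/\bar f_1S$. Since $\bar f_1$ is a nonzerodivisor of positive degree, $B=\bN\times B'$ gives a monomial basis of $S$. For this basis $b_1V(b)$ does not depend on $b_1$, so
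$$c_1=\frac{A(v)}{n\,v(f_1)}>0.$$

Let $E\ne X_0$ be a divisor over $\cX$. We claim that its log discrepancy with respect to $(\cX,\cD+X_0)$ is positive. If its center lies in $\{F_1=0\}$, this follows from \eqref{e-family} and $c_1>0$. If its center is not contained in $X_0$, it follows because $(X,D)\times\bC^*$ is klt. In the remaining case, at the generic point of the center, $\cD$ is empty and the Cartier divisor $X_0$ is regular. So $\cX$ is also regular there, and the claim holds. Thus $(\cX,\cD+X_0)$ is plt. By Theorem \ref{t-adj} and Lemma \ref{l-rees}.2, $X_0$ is normal and $(X_0,D_0)$ is klt.

The last assertion now follows by applying Theorem \ref{t-adj} to \eqref{e-family} for an arbitrary monomial basis.
\end{proof}

\subsection{Minimizing implies K-semistability}

Assume that $(X_0,D_0)$ is klt. A special test configuration $\cZ$ of $(X_0,D_0,\xi_v)$ is a degeneration of $X_0$, so the form $\omega_0$ defines a number $e(\cZ)$.

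\begin{lem}\label{l-futaki}
There is a monomial basis $(f,B)$ such that, with $b_i=\ord_{Z_0}(\bar f_i)$, the monomials in the $t^{-b_i}\bar f_i$ with exponents in $B$ form a basis of $\cO(Z_0)$. For this basis,
$$\Fut(\cZ)=nA(v)^{n-1}\vol(v)\Big(e(\cZ)-\sum_ic_ib_i\Big).$$
\end{lem}

\begin{proof}
The $T$-invariant part of $\cO(\cZ)\subset S[t,t^{-1}]$ is $\bC[t]$. So $\cO(\cZ)$ is generated over $\bC[t]$ by finitely many homogeneous elements $t^{-b_i}\bar f_i$ with $f_i\in\fm$. We may assume that none is divisible by $t$, so that $b_i=\ord_{Z_0}(\bar f_i)$. Choose $B$ giving a basis of $\cO(Z_0)$ in these generators. Each $T$-weight space of $\cO(\cZ)$ is a finitely generated torsion-free graded $\bC[t]$-module. By the graded Nakayama lemma, the same monomials form a $\bC[t]$-basis of $\cO(\cZ)$. Setting $t=1$ shows that $(f,B)$ is a monomial basis.

For $\xi_v-\epsilon\eta$, the generator $t^{-b_i}\bar f_i$ has weight $a_i+\epsilon b_i$. By Lemma \ref{l-rees}.2, the residue of $t^{-me(\cZ)}\omega_0\wedge(dt/t)^m$ has weight $m(A(v)+\epsilon e(\cZ))$. By \eqref{e-weight} and \eqref{e-V}, the normalized volume of $\wt_{\xi_v-\epsilon\eta}$ on the central fiber is therefore
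$$(A(v)+\epsilon e(\cZ))^n\,V(a+\epsilon b)$$
for small $|\epsilon|$. Now apply \eqref{e-derivative}.
\end{proof}

\begin{thm}\label{t-kss}
If $v$ is a minimizer, then $(X_0,D_0,\xi_v)$ is K-semistable.
\end{thm}

\begin{proof}
Let $\cZ$ be a special test configuration, and take $(f,B)$ and $b_i$ from Lemma \ref{l-futaki}. We must show that $e(\cZ)\ge\sum c_ib_i$.

For $\xi\in U\cap\bZ^r$, consider the $\bC[t]$-automorphism of $S[t,t^{-1}]$ that multiplies $S_\gamma$ by $t^{\langle\xi,\gamma\rangle}$. It multiplies $\bar f_i$ by $t^{v_\xi(f_i)}$, and by Lemma \ref{l-rees}.2 it multiplies $\omega_0\wedge(dt/t)^m$ by $t^{mA(v_\xi)}$. Replacing $\cO(\cZ)$ by its preimage thus adds $v_\xi(f_i)$ to $b_i$ and $A(v_\xi)$ to $e(\cZ)$. By \eqref{e-place}, the difference $e(\cZ)-\sum c_ib_i$ does not change.

Taking a large multiple of $\xi$, we may assume that all $b_i\ge0$, and hence that $S\subset\cO(\cZ)$. The pair $(X_0,D_0+\sum c_i\,\dv(\bar f_i))$ is lc by Theorem \ref{t-klt}, so Lemma \ref{l-crepant}.2 gives the required inequality.
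\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
Parts 1, 2 and 3 follow from Theorem \ref{t-klt}, Theorem \ref{t-kss} and Corollary \ref{c-unique}, respectively.
\end{proof}

\appendix
\section{The converse}\label{s-converse}

The converse of Theorem \ref{t-main}.2 requires producing special test configurations, and for this we do use the minimal model program, in the following form. On a klt singularity, the log canonical threshold of an ideal primary to the maximal ideal is computed by a Koll\'ar component $F$ (apply \cite[Proposition 2.10]{LX20} to a dlt modification). The extended Rees algebra of $\ord_F$ is finitely generated and has klt central fiber \cite[Section 2.4]{LX20}. The argument below follows the plan of \cite{LX18}, with formula \eqref{e-V} supplying the convexity.

\begin{thm}[{\cite[Theorem 1.3]{LX18}}]
Let $v\in\Val_{X,x}$ be quasi-monomial with $\gr_vR$ finitely generated. If $(X_0,D_0,\xi_v)$ is a K-semistable log Fano cone, then $v$ minimizes $\hvol$.
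\end{thm}

\begin{proof}
Let $w\in\Val_{X,x}$ have $A(w)<+\infty$. The ideals $\fb_k=\bin_\alpha(\fa_k(w))$ form a graded sequence of $T$-invariant ideals of colength $\ell_w(k)$. By \cite[Theorem 3.8]{LM09}, $\mult(\fb_k)/k^n\to\vol(w)$.

Fix $k$ and put $\tau=\lct(X_0,D_0;\fb_k)$. Include $\fa_k(w)$ among the ideals of Lemma \ref{l-perturb} and form $\cX$. The ideal $\fa_k(w)[t,t^{-1}]\cap\cR$ restricts to $\fb_k$ on $X_0$, and the closure of $\{x\}\times\bC^*$ meets $X_0$. Inversion of adjunction \cite[Theorem 5.50]{KM98} therefore gives
$$\tau\le\lct(X,D;\fa_k(w))\le A(w)/k.$$

Let $F$ be a Koll\'ar component over the vertex of $X_0$ computing $\tau$. It is $T$-invariant, because an lc place is monomial on an equivariant log resolution. Its extended Rees algebra gives a special test configuration $\cZ$, with $e:=e(\cZ)=A_{(X_0,D_0)}(F)$ by Lemma \ref{l-crepant}.1. In the notation of Lemma \ref{l-futaki}, we have $b_i=\ord_F(\bar f_i)>0$ and $V(b)=\vol(\ord_F)$. K-semistability gives $e\ge\sum c_ib_i$.

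The function $V$ is convex by \eqref{e-V}, and its gradient at $a$ is proportional to $(c_i)$. So $a$ minimizes $V$ on the hyperplane $\{b'\mid\sum c_ib_i'=A(v)\}$. By homogeneity,
$$\hvol(v)\le\Big(\sum_ic_ib_i\Big)^nV(b)\le e^n\,\vol(\ord_F)\le\tau^n\,\mult(\fb_k)\le A(w)^n\,\frac{\mult(\fb_k)}{k^n}.$$
The third inequality uses $e=\tau\,\ord_F(\fb_k)$ and $\fb_k^j\subset\fa_{j\,\ord_F(\fb_k)}(\ord_F)$ for all $j$. Letting $k\to\infty$ gives $\hvol(v)\le\hvol(w)$.
\end{proof}

\end{document}
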